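\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\fr}{\mbox{}^\smallfrown}
\newcommand{\yy}{\mathcal{Y}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\nbase}[1]{{\rm Nbase}(#1)}
\newcommand{\cmp}[1]{{#1}^{\mathsf{c}}}

\newcommand{\stmtMain}{For every countable collection $\TT$ of effective $T_2$ spaces, some telograph-cototal $e$-degree is $\TT$-quasi-minimal. In fact, if $X$ is any hypersimple set, then $A^X_g$ has such a degree for comeager many $g\in 2^\om$.}
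\newcommand{\stmtEff}{There is a countable collection $\TT$ of compact metrizable represented cb$_0$ spaces such that no telograph-cototal $e$-degree is $\TT$-quasi-minimal.}
\newcommand{\stmtHyp}{If $X$ is c.e.\ and coinfinite but not hypersimple, then there is an effective $T_2$ space $\yy$ such that $A^X_g$ fails to be $\{\yy\}$-quasi-minimal for nonmeager many $g\in 2^\om$.}
\newcommand{\stmtCyl}{For every countable collection $\TT$ of Hausdorff represented cb$_0$ spaces, $C_g$ is $\TT$-quasi-minimal for comeager many $g\in\om^\om$.}
\newcommand{\stmtGol}{For every countable collection $\TT$ of $T_{2.5}$ represented cb$_0$ spaces, $N_g$ is $\TT$-quasi-minimal for comeager many $g\in\Zp^\om$.}

\title{Hypersimple sets and $T_2$-quasi-minimal enumeration degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kihara, Ng and Pauly proved that, for any countably many effective Hausdorff spaces, some nonzero telograph-cototal enumeration degree bounds no noncomputable point of any of them. Their proof combines a priority construction with forcing by $\Pi^0_1$ classes. We give a one-page proof which uses neither: take any hypersimple set, and erase the bits of a generic binary sequence on that set. The same category argument gives short proofs of two related separation theorems.
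\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Context}

Enumeration reducibility, due to Friedberg and Rogers \cite{FR}, compares sets of natural numbers by the positive information they carry. Medvedev \cite{Med} found nonzero enumeration degrees which bound no noncomputable point of Cantor space. Such degrees are called quasi-minimal.

Once a countable basis of a $T_0$ space has been listed, each point has an enumeration degree, namely that of the set of its basic neighborhoods. Building on Miller \cite{Mil} and Kihara-Pauly \cite{KP}, Kihara-Ng-Pauly \cite{KNP} classified enumeration degrees by the spaces in which they occur. The main quasi-minimality theorem of that work \cite[Section 4.2.1]{KNP} separates $T_1$ from $T_2$. It concerns the telograph-cototal degrees, which are the degrees of the points of a single quasi-Polish $T_1$ space. It says that one of these is quasi-minimal with respect to any prescribed countable collection of effective $T_2$ spaces. Our aim is to give a simple proof of this theorem.

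The original proof \cite[Section 7.2.2]{KNP} first builds, by finite injury, a c.e.\ set $X$ adapted to the given spaces. It then builds a computably inseparable partition of $\om\setminus X$ through a descending sequence of $\Pi^0_1$ classes. Since $X$ can only be approximated, the classes have to be pruned by a recursively defined operator, which is controlled by four lemmas and a case analysis. The passage from separating sets to telograph-cototal degrees is a further theorem.

The closest later work is that of Jacobsen-Grocott \cite[Chapter 3]{JG}, who obtained $T_2$-quasi-minimal cylinder-cototal degrees, and $T_{2.5}$-quasi-minimal degrees in the product Golomb space. These results concern other classes of degrees. For the telograph-cototal theorem we know of no earlier proof besides the original one.

\subsection{Summary}

Our main result is the following.
\begin{itemize}
\item We prove the theorem of Kihara, Ng and Pauly in full, directly from the definitions. The proof also shows that every hypersimple set can serve as $X$, whatever the spaces are, and that comeager many partitions of its complement work (Theorem \ref{thm:main}).
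\end{itemize}

Two ideas are taken from \cite{KNP}. One is to use a partition of a co-c.e.\ set $\om\setminus X$ as the witness. The other is that two computations with disjoint outputs become contradictory when their oracles differ only on an interval inside $X$. Lemma \ref{lem:nonconstant} is the standard cone avoidance argument for finite extensions, in the tradition of Kleene-Post \cite{KlP}.

The new step is to argue from the density of the oracles that yield a \emph{noncomputable point of the given space}. Where these are dense, the search for disjoint outputs always succeeds. It therefore defines a total computable function, and a hypersimple set already contains the intervals that this function asks for. Thus $X$ need not be constructed, and no $\Pi^0_1$ classes arise.

We add some complements, none of which is used in the main proof.
\begin{itemize}
\item Neither the effectivity of the spaces nor the hypersimplicity of $X$ can be dropped (Propositions \ref{prop:effective} and \ref{prop:hypersimple}).
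\item The same method proves the two results of Jacobsen-Grocott mentioned above (Theorems \ref{thm:cylinder} and \ref{thm:golomb}).
\end{itemize}

\subsection{Structure of the article}

Section \ref{sec:prelim} collects definitions. Section \ref{sec:results} states and discusses the results. They are restated, numbered and proved in Section \ref{sec:proofs}, where the main proof occupies Section \ref{sec:mainproof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $\cmp{A}$ for the complement of $A$, and $[n,m)$ for $\{k\in\om:n\leq k<m\}$. Let $I$ be one of the alphabets $2$, $\om$ and $\Zp=\{1,2,\dots\}$. The prefix relation is written $\preceq$, and for $\sigma\in I^{<\om}$ we put $[\sigma]=\{g\in I^\om:\sigma\prec g\}$. Density and category in $I^\om$ always refer to the topology generated by these cylinders. Thus $P$ is dense in $[\sigma]$ if it meets $[\tau]$ for all $\tau\succeq\sigma$, and $P$ is nowhere dense if it is dense in no cylinder.

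\subsection{Computability theory}

An \emph{enumeration operator} is a c.e.\ set $\Psi$ of pairs $(a,D)$, where $a\in\om$ and $D\subseteq\om$ is finite. It acts by
\[\Psi(A)=\{a:(\exists D\subseteq A)\;(a,D)\in\Psi\}.\]
We write $B\leq_eA$ if $B=\Psi(A)$ for some $\Psi$. The resulting equivalence classes are the \emph{$e$-degrees}.

\begin{definition}[\cite{KNP}]
For $h\colon\om\to\om$ and $b\in\om$, let
\begin{align*}
{\rm Graph}(h)&=\{\langle n,m\rangle:h(n)=m\},\\
{\rm TGraph}_b(h)&=\{\langle n,m\rangle:h(n)=m\geq b\}.
\end{align*}
The $e$-degrees of the sets $\cmp{{\rm Graph}(h)}\oplus{\rm TGraph}_b(h)$ are called \emph{telograph-cototal}.
\end{definition}

We use Post's notion of hypersimplicity \cite{Post} in the following standard form. A coinfinite c.e.\ set $X$ is \emph{hypersimple} if for each computable $f\colon\om\to\om$ there are infinitely many $n$ with $[n,f(n))\subseteq X$. For completeness, we recall Dekker's example \cite{Dek}.

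\begin{fact}[Post]\label{fact:post}
Hypersimple sets exist.
\end{fact}

\begin{proof}
Enumerate the halting set $K$ computably and without repetition as $k_0,k_1,\dots$, and consider the c.e.\ set $X=\{s:(\exists t>s)\;k_t<k_s\}$. For each $m$, the $s\geq m$ minimizing $k_s$ is outside $X$, so $X$ is coinfinite. Suppose that $f$ is computable and $[n,f(n))\not\subseteq X$ for all $n\geq n_0$. Given $x$, find $n\geq n_0$ such that $k_s>x$ for all $s\in[n,f(n))$. One of these $s$ is outside $X$, so $x\in K$ iff $x\in\{k_t:t<f(n)\}$. This decides $K$, a contradiction.
\end{proof}

\subsection{Represented spaces}

A \emph{represented cb$_0$ space} $\yy$ is a $T_0$ space together with a list $(\beta_a)_{a\in\om}$ of sets forming a subbasis. A point $y\in\yy$ is determined by
\[\nbase{y}=\{a:y\in\beta_a\},\]
and it is \emph{computable} if this set is c.e. Passing to the list of all finite intersections of the $\beta_a$ preserves the $e$-degree of each point. We describe examples by subbases, and otherwise assume that this passage has been made, so that $\beta$ is a basis.

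\begin{definition}
A represented cb$_0$ space $\yy$ is an \emph{effective $T_2$ space} if there is a c.e.\ set $R\subseteq\om^2$ such that, for all $y,z\in\yy$,
\begin{equation}\label{eq:T2}
y\neq z\iff(\exists(a,b)\in R)\;[y\in\beta_a\mbox{ and }z\in\beta_b].
\end{equation}
\end{definition}

This says that the diagonal is $\Pi^0_1$, as in \cite[Section 3.3]{KNP}. In particular, it holds in every Hausdorff space where disjointness of basic open sets is c.e. We assume nothing else about $\yy$. For example, $\{\nbase{y}:y\in\yy\}$ need not be Borel.

\begin{definition}[\cite{KNP}]
Let $\TT$ be a collection of represented cb$_0$ spaces. A set $A\subseteq\om$, or its $e$-degree, is \emph{$\TT$-quasi-minimal} if $A$ is not c.e., and every point $y$ of a space in $\TT$ with $\nbase{y}\leq_eA$ is computable.
\end{definition}

\section{Degree theoretic results}\label{sec:results}

\subsection{$T_1$-degrees which are $T_2$-quasi-minimal}

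For $X\subseteq\om$ and a finite or infinite binary sequence $g$, put
\[A^X_g=\{\langle n,g(n)\rangle:n<|g|\}\cup\{\langle n,i\rangle:n\in X\mbox{ and }i<2\}.\]
This set records the bits of $g$ outside $X$. On $X$ it lists both values, and so erases the true one.

\begin{theorem*}[Theorem \ref{thm:main}]
\stmtMain
\end{theorem*}

The first assertion is the theorem of Kihara, Ng and Pauly.

\subsection{The role of the hypotheses}

Some bound on the size of $\TT$ is needed, since each $e$-degree occurs in a suitably represented one-point space. The other two hypotheses are needed as well.

\begin{prop*}[Proposition \ref{prop:effective}]
\stmtEff
\end{prop*}

\begin{prop*}[Proposition \ref{prop:hypersimple}]
\stmtHyp
\end{prop*}

\subsection{Cocylinder and Golomb topologies}

The \emph{cylinder-cototal} degrees are the degrees of points in the cocylinder topology on $\om^\om$, which is $T_1$. Explicitly, they are the $e$-degrees of the sets
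\[C_g=\{\tau\in\om^{<\om}:\tau\not\prec g\}\qquad(g\in\om^\om).\]
The Golomb space is the Hausdorff space obtained from $\Zp$ by taking the reduced residue classes as a basis. The points of its $\om$-power have the degrees of the sets
\[N_g=\{\langle n,r,d\rangle:d\geq 1,\ \gcd(r,d)=1,\ g(n)\equiv r\ ({\rm mod}\ d)\}\qquad(g\in\Zp^\om).\]
Recall that a space is $T_{2.5}$ if distinct points have neighborhoods with disjoint closures.

By \cite[Sections 4.2 and 4.3]{KNP}, no Hausdorff space realizes all degrees of the first kind, and no $T_{2.5}$ space realizes all degrees of the second. Jacobsen-Grocott \cite{JG} strengthened these conclusions to quasi-minimality. Our method recovers this strengthening in the following form.

\begin{theorem*}[Theorem \ref{thm:cylinder}]
\stmtCyl
\end{theorem*}

\begin{theorem*}[Theorem \ref{thm:golomb}]
\stmtGol
\end{theorem*}

\section{Proofs for Section \ref{sec:results}}\label{sec:proofs}

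\subsection{$T_1$-degrees which are $T_2$-quasi-minimal}\label{sec:mainproof}

Let $(A_\sigma)_{\sigma\in I^{<\om}}$ be uniformly c.e.\ sets such that $\sigma\preceq\tau$ implies $A_\sigma\subseteq A_\tau$. For $g\in I^\om$, put $A_g=\bigcup_{\sigma\prec g}A_\sigma$. Then $\Psi(A_g)=\bigcup_{\sigma\prec g}\Psi(A_\sigma)$ for every enumeration operator $\Psi$. Given a represented cb$_0$ space $\yy$, define
\[P_{\Psi,\yy}=\{g\in I^\om:\Psi(A_g)=\nbase{y}\mbox{ for some noncomputable }y\in\yy\}.\]
For $g\in P_{\Psi,\yy}$, we denote this point $y$ by $y_g$.

\begin{lemma}\label{lem:nonconstant}
If $P=P_{\Psi,\yy}$ is dense in $[\sigma]$, then $y_g\neq y_{g'}$ for some $g,g'\in P\cap[\sigma]$.
\end{lemma}

\begin{proof}
Otherwise all $g\in P\cap[\sigma]$ give the same noncomputable point $y$. Every $\tau\succeq\sigma$ extends to such a $g$, so
\[\nbase{y}=\bigcup_{g\in P\cap[\sigma]}\Psi(A_g)=\bigcup_{\tau\succeq\sigma}\Psi(A_\tau).\]
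The right-hand side is c.e., a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
\stmtMain
\end{theorem}

\begin{proof}
Fix a hypersimple set $X$ (Fact \ref{fact:post}), and take $A_\sigma=A^X_\sigma$, so that $A_g=A^X_g$.

\medskip\noindent
{\bf Step 1.} \emph{For each $g\in 2^\om$, the degree of $A_g$ is telograph-cototal.}
Fix a computable enumeration of $X$. Let $h(n)=s+2$ if $n$ first enters $X$ at stage $s$, and let $h(n)=1-g(n)$ if $n\notin X$. For $m\geq 2$, the relation $h(n)=m$ is decidable. For $m<2$, we have $h(n)\neq m$ iff $\langle n,m\rangle\in A_g$. Hence $\cmp{{\rm Graph}(h)}\oplus{\rm TGraph}_2(h)\equiv_eA_g$.

\medskip\noindent
{\bf Step 2.} \emph{For each $\Psi$ and each $\yy\in\TT$, the set $P=P_{\Psi,\yy}$ is nowhere dense.}
Let $R$ be as in (\ref{eq:T2}), and suppose that $P$ is dense in $[\rho]$. For $n\geq|\rho|$, let $\sigma_n$ be $\rho$ padded with zeros to length $n$. By Lemma \ref{lem:nonconstant}, two members of $P\cap[\sigma_n]$ give distinct points. So, by (\ref{eq:T2}), there are strings $\tau,\tau'$ and numbers $a,b$ with
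\begin{equation}\label{eq:split}
\tau,\tau'\succeq\sigma_n,\qquad(a,b)\in R,\qquad a\in\Psi(A_\tau),\qquad b\in\Psi(A_{\tau'}).
\end{equation}
Condition (\ref{eq:split}) is c.e., uniformly in $n$. Search for a solution, and let $f(n)=\max\{|\tau|,|\tau'|\}$ for the first one found. With $f(n)=0$ for $n<|\rho|$, this defines a total computable function.

Since $X$ is hypersimple, there is $n\geq|\rho|$ with $[n,f(n))\subseteq X$. Let $\tau,\tau',a,b$ be the solution found for this $n$, and pick $g\in P\cap[\sigma_n]$. The strings $\tau$ and $\tau'$ agree with $g$ below $n$, and all their other positions lie in $X$. Therefore $A_\tau\cup A_{\tau'}\subseteq A_g$, and so $a,b\in\Psi(A_g)=\nbase{y_g}$. Now (\ref{eq:T2}) gives $y_g\neq y_g$, a contradiction.

\medskip\noindent
{\bf Step 3.} \emph{Conclusion.}
For each c.e.\ set $W$, the set $\{g:A_g=W\}$ is nowhere dense, because its members all agree on the infinite set $\cmp{X}$. There are countably many of these sets, and countably many sets $P_{\Psi,\yy}$ with $\yy\in\TT$. If $g$ lies in none of them, then $A_g$ is $\TT$-quasi-minimal by definition. Such $g$ form a comeager set, which is nonempty by the Baire category theorem.
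\end{proof}

\subsection{The role of the hypotheses}

\begin{prop}\label{prop:effective}
\stmtEff
\end{prop}

\begin{proof}
For $b\in\om$ and a computable set $T$, let $\yy_{b,T}=\{h\in\om^\om:{\rm TGraph}_b(h)=T\}$, with the subbasis $\beta_{\langle n,m\rangle}=\{h:h(n)\neq m\}$. When nonempty, this is a countable product of finite discrete spaces. Let $\TT$ consist of the nonempty $\yy_{b,T}$ and of Cantor space with its usual basis.

Suppose that $B=\cmp{{\rm Graph}(h)}\oplus T$ is $\TT$-quasi-minimal, where $T={\rm TGraph}_b(h)$. Since $\cmp{T}=\cmp{{\rm Graph}(h)}\cup\{\langle n,m\rangle:m<b\}$, we have $T\oplus\cmp{T}\leq_eB$. As $\TT$ contains Cantor space, $T$ is computable. Thus $h$ is a point of $\yy_{b,T}\in\TT$, and $\nbase{h}=\cmp{{\rm Graph}(h)}\leq_eB$. It follows that $\cmp{{\rm Graph}(h)}$ is c.e. Hence $B$ is c.e., a contradiction.
\end{proof}

The next proof, and no other, uses the following result.

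\begin{fact}[Banakh-Zdomskyy {\cite[Theorem 1]{BZ}}]\label{fact:BZ}
If $E\subseteq 2^\om\times 2^\om$ is meager, then there is a nonmeager $F\subseteq 2^\om$ such that $(g,g')\notin E$ for all distinct $g,g'\in F$.
\end{fact}

\begin{prop}\label{prop:hypersimple}
\stmtHyp
\end{prop}

\begin{proof}
Take a computable $f$ and $n_0$ with $[n,f(n))\not\subseteq X$ for all $n\geq n_0$. Put $n_{k+1}=f(n_k)$ and $J_k=[n_k,n_{k+1})$. These intervals are pairwise disjoint, and each meets $\cmp{X}$. Call $g,g'\in 2^\om$ \emph{opposite} if, for some $k$, they differ at every position in $J_k$. The opposite pairs form a dense open set, so Fact \ref{fact:BZ} gives a nonmeager set $F$ of pairwise opposite sequences.

Let $\yy$ be $F$ with the subbasis $\beta_a=\{g\in F:a\in A^X_g\}$. For $w\colon J_k\to 2$, put $U_w=\bigcap_{n\in J_k}\beta_{\langle n,w(n)\rangle}$. Then $U_w\cap U_{1-w}=\emptyset$, since $J_k\not\subseteq X$. The pairs $(U_w,U_{1-w})$ can be listed computably, and any two distinct points of $F$ are separated by one of them. So $\yy$ is an effective $T_2$ space. For $g\in F$ we have $\nbase{g}=A^X_g$, and hence $A^X_g$ is not $\{\yy\}$-quasi-minimal.
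\end{proof}

\subsection{Cocylinder and Golomb topologies}

The maps $g\mapsto C_g$ and $g\mapsto N_g$ are injective, so each takes a c.e.\ value at only countably many $g$. As in Step 3 above, it suffices to show that the corresponding sets $P=P_{\Psi,\yy}$ are nowhere dense for $\yy\in\TT$.

\begin{theorem}\label{thm:cylinder}
\stmtCyl
\end{theorem}

\begin{proof}
Let $A_\sigma$ be the set of strings incomparable with $\sigma$, so that $A_g=C_g$. Suppose that $P$ is dense in $[\rho]$. By Lemma \ref{lem:nonconstant}, there are $g,g'\in P\cap[\rho]$ and disjoint sets $\beta_a\ni y_g$ and $\beta_b\ni y_{g'}$. Take a finite $D\subseteq C_g\cup C_{g'}$ with $a,b\in\Psi(D)$, and a number $k$ occurring in no member of $D$. No member of $D$ is a prefix of $\rho$, so all of them are incomparable with $\rho\fr k$. Thus any $u\in P\cap[\rho\fr k]$ has $D\subseteq C_u$. This gives $y_u\in\beta_a\cap\beta_b$, a contradiction.
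\end{proof}

The last proof rests, like the one in \cite{KNP}, on the classical reason why the Golomb space is not $T_{2.5}$: the closure of a reduced residue class contains all multiples of its modulus \cite[II.60]{SS}.

\begin{theorem}\label{thm:golomb}
\stmtGol
\end{theorem}

\begin{proof}
Read $\langle n,r,d\rangle$ as a congruence imposed on coordinate $n$. Define $A_\sigma$ as $N_g$ was defined, with $\sigma$ in place of $g$ and with $n<|\sigma|$, so that $A_g=N_g$. Suppose that $P$ is dense in $[\rho]$. By Lemma \ref{lem:nonconstant}, there are $g,g'\in P\cap[\rho]$ and sets $\beta_a\ni y_g$ and $\beta_b\ni y_{g'}$ with disjoint closures. Take finite $D\subseteq N_g$ and $D'\subseteq N_{g'}$ with $a\in\Psi(D)$ and $b\in\Psi(D')$. Let $m$ be the product of the moduli in $D\cup D'$. By density, choose $u\in P\cap[\rho]$ with $u(n)=m$ at every coordinate $n\geq|\rho|$ mentioned in $D\cup D'$.

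Let $\beta_c$ be any basic neighborhood of $y_u$, and take a finite $E\subseteq N_u$ with $c\in\Psi(E)$. We check that $D\cup E$ is solvable at each coordinate $n$. For $n<|\rho|$, the value $\rho(n)$ is a solution. If $n\geq|\rho|$ and $D$ does not mention $n$, then $u(n)$ is a solution. In the remaining case $u(n)=m$, so the moduli of $E$ at $n$ are prime to $m$, and hence to those of $D$. Since $D$ and $E$ are separately solvable, the Chinese remainder theorem applies.

Thus $D\cup E\subseteq A_\tau$ for some $\tau\succeq\rho$, and any $v\in P\cap[\tau]$ has $y_v\in\beta_a\cap\beta_c$. This shows that $y_u\in\overline{\beta_a}$. By symmetry, $y_u\in\overline{\beta_b}$, a contradiction.
\end{proof}

\section{Open Questions}

We have not tried to minimize the complexity of the witness in Theorem \ref{thm:main}, which must depend on $\TT$. We leave the following case open.

\begin{question}
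Let $\TT$ consist of the effective $T_2$ spaces which are lightface $\Pi^0_2$ subspaces of the Scott domain $\mathcal{P}\om$. Does some $\TT$-quasi-minimal telograph-cototal $e$-degree contain a $\Delta^0_2$ set?
\end{question}

\end{document}
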